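\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\M}{\mathbf{M}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{On minimizing cones of the Euler-Dierkes-Huisken functional:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorems of H. Cui and X. Xu on cones minimizing
$$\E_f(S)=\int_S f\,d\Hk,\qquad f(x)=g(|x|).$$
A radial change of variables shows that \emph{every} area-minimizing cone is $f$-minimizing when $g$ is non-negative and non-decreasing. Determinantal and Pfaffian varieties, including the three exceptional cones of Cui and Xu, are treated from scratch by one Jacobian estimate for a map that shrinks singular values. As an application, most of these varieties also minimize for some decreasing densities.
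\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and related works}

Given a radial density $f(x)=g(|x|)\geq0$ on $\R^n$, the \emph{Euler-Dierkes-Huisken functional} of a $k$-dimensional surface $S$ is
$$\E_f(S)=\int_S f\,d\Hk ,$$
where multiplicities are counted. U. Dierkes and G. Huisken (\cite{DH23}) studied it for hypersurfaces and $f=|x|^\alpha$, and found a range of $\alpha$ in which the Simons cones $C(S^p\times S^p)$ are minimizers. Dierkes (\cite{Di26}) later proved this for $\alpha\geq 3-p$.

H. Cui and X. Xu (\cite{CX24}) passed to arbitrary codimension and general monotone $g$. Their method is to reopen the known proofs of area-minimization and to carry the density through them. For regular cones they follow $f$ along the fibres of Lawlor's retraction (\cite{La91}). For matrix varieties they follow it through two successive directed slicings (\cite{La98}), taking the disjointness of the slicing sets and the formulas for the weighting functions from Kerckhove-Lawlor \cite{KL99} and Cui-Jiao-Xu \cite{CJX24}. We replace these arguments by two explicit maps.

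\subsection{Definitions and standard facts}

Let $\C$ be a $k$-dimensional cone with vertex $0$, regular or not. Write $\C_1$ for its part in the unit ball and $\Sigma=\partial\C_1\subset S^{n-1}(1)$ for its link. We regard $\C_1$ as a rectifiable current, taken mod 2 if $\C$ is unorientable. Currents have compact support and finite mass $\M$.

\head{Definition 1.1.} \textit{A competitor is a rectifiable current $S$, with the same coefficients as $\C_1$, such that $\partial S=\Sigma$. The cone is $f$-minimizing if $\E_f(\C_1)\leq\E_f(S)$ for all competitors, and area-minimizing if this holds for $f=1$.}

\medskip
The \emph{determinantal} and \emph{Pfaffian varieties} are
\begin{align*}
C(p,q,r)&=\{X\in M(p,q;\R):\operatorname{rank}X\leq r\}, && 1\leq r<p\leq q,\\
{\bf C}(m,2r)&=\{X\in Skew(m,\R):\operatorname{rank}X\leq 2r\}, && 2\leq 2r\leq m-2,
\end{align*}
with the norms $|X|^2=\operatorname{tr}XX^T$ and $|X|^2=\frac12\operatorname{tr}XX^T$, respectively. Their dimensions are $k=r(p+q-r)$ and $k=r(2m-2r-1)$. In both cases the matrices of lower rank form a subvariety of dimension at most $k-3$.

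We use three standard facts, valid over $\mathbb Z$ and mod 2; see \cite[3.2.22, 4.1.11, 4.1.14, 4.1.15, 4.1.30, 4.2.26]{Fe69}. The Jacobian $J_kF$ is the product of the $k$ largest singular values of $DF$.

\begin{itemize}
\item[(F-1)] For locally Lipschitz $F$, the push-forward $F_\#$ commutes with $\partial$, and $F_\#S$ depends only on the values of $F$ on the support of $S$. A rectifiable current mod 2 is a rectifiable set up to null sets, and then $F_\#S$ is the set of points with an odd number of preimages in $S$.
\item[(F-2)] If $F$ is also $C^1$ near almost every point of $S$, then $\M(F_\#S)\leq\int_SJ_kF\,d\Hk$. If $F$ is $C^1$ near a rectifiable set $S$ and $\varphi\geq0$ is Borel, then $\int_{F(S)}\varphi\,d\Hk\leq\int_S(\varphi\circ F)J_kF\,d\Hk$.
\item[(F-3)] A rectifiable $k$-cycle is the boundary of the cone over it from $0$, which is a rectifiable $(k+1)$-current.
\end{itemize}

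\subsection{Main results and organization}

The statement to be proved is the following.

\head{Theorem 1.2 (\cite[Theorems 1.10 and 1.12]{CX24}).} \textit{Let $f(x)=g(|x|)$ with $g\geq0$.}

\textit{\emph{(1)} If $g$ is non-decreasing, then planes through the origin and regular minimal cones satisfying Lawlor's curvature criterion are $f$-minimizing.}

\textit{\emph{(2)} If $g$ is non-decreasing, then $C(p,q,r)$ is $f$-minimizing for $p+q-2r\geq4$, and so is ${\bf C}(m,2r)$ for $m-2r\geq3$.}

\textit{\emph{(3)} If $g(t)/t$ is non-decreasing, then $C(2,2,1)=C(S^1\times S^1)$, $C(2,3,1)$ and ${\bf C}(4,2)=C(S^2\times S^2)$ are $f$-minimizing.}

\medskip
Our first result shows that, for non-decreasing $g$, it does not matter how the cone was proved to be area-minimizing.

\head{Theorem 1.3.} \textit{Every area-minimizing cone is $f$-minimizing, where $f(x)=g(|x|)$ and $g$ is non-negative and non-decreasing.}

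\medskip
Part (1) follows at once, since area-minimization is the conclusion of Lawlor's criterion. Part (2) also follows if one quotes the main theorems of \cite{KL99} and \cite{CJX24}. We do not quote them. Instead, (2) and (3) are obtained together from the next result, whose proof uses only linear algebra and (F-1)--(F-3).

\head{Theorem 1.4.} \textit{Let}
$$\C=C(p,q,r),\quad a=2-\tfrac12(p+q-2r),\qquad\textit{or}\qquad \C={\bf C}(m,2r),\quad a=3-(m-2r).$$
\textit{Assume that $a\leq0$ or $r=1$. Then $\C$ is $f$-minimizing whenever $f(x)=g(|x|)\geq0$ and $t^{-a}g(t)$ is non-decreasing on $(0,\infty)$.}

\medskip
When $a<0$ this includes the decreasing densities $|x|^\alpha$ with $a\leq\alpha<0$, a case left untreated in \cite{CX24}. We also recover Corollaries 1.11 and 1.13 of \cite{CX24}, and settle one of the families left open there by using the recent preprint \cite{CJZ26}.

\head{Corollary 1.5.} \textit{\emph{(1)} Let $g$ be non-negative and non-decreasing. The minimal cones $C(S^{k_1}\times\cdots\times S^{k_j})$ of dimension at least $7$ with all $k_i>1$ are $f$-minimizing, and so are all the cones $C(r+1,r+2,r)$.}

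\textit{\emph{(2)} For $p\geq1$ and $\alpha\geq1$, the cone $C(S^p\times S^p)$ is $|x|^\alpha$-minimizing.}

\medskip
Several ideas below come from earlier work. Theorem 1.3 has precedents for particular ambient geometries: Anderson \cite{An82} for hyperbolic space (see the account in \cite{Ng21}), and Ding \cite{D20} for hypercones and the density $e^{|x|^2/4}$. Radial maps chosen to match two measures are familiar from isoperimetric comparison (\cite{BM02}, \cite{Ho11}). The use of retractions onto a cone follows Lawlor \cite{La91}. The fibres of our retraction are the secondary slicing sets of \cite{KL99} and \cite{CJX24}, and \eqref{jac} corresponds to their bound for the composite weighting function. The simplification is to differentiate the retraction itself. Equivariance diagonalizes its derivative away from the diagonal matrices, so no shape operators, weighting functions, disjointness arguments or orientations are needed.

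Section 2 introduces the two maps, and Section 3 proves the results above. Section 4 is independent of the rest and derives the two stability criteria for cones in \cite{CX24} from a single identity.

\section{Two comparison maps}
\subsection{The radial map}

\head{Lemma 2.1.} \textit{Let $g$ be continuous, positive and non-decreasing on $[0,\infty)$. Put}
$$\rho(t)=\Big(k\int_0^tg(s)s^{k-1}ds\Big)^{1/k},\qquad \Phi(x)=\rho(|x|)\frac{x}{|x|},\qquad\Phi(0)=0.$$
\textit{Then $\Phi$ is locally Lipschitz, it is $C^1$ away from $0$, and $J_k\Phi(x)=g(|x|)$ for $x\neq0$.}

\head{Proof:} Let $t=|x|>0$ and $\mu=\rho(t)/t$. Monotonicity gives $g(0)\leq\mu^k\leq g(t)$, and differentiating $\rho^k$ gives $\rho'\mu^{k-1}=g(t)$. Hence $\rho'\geq\mu$. The map $D\Phi(x)$ multiplies $x$ by $\rho'$ and $x^\perp$ by $\mu$. Both factors are bounded on bounded sets, and $J_k\Phi=\rho'\mu^{k-1}=g(t)$. $\Box$

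\subsection{The singular value retraction}

We treat the two families together. Let $E_{ij}$ be the matrix units and $K=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $x\in\R^l$ we use the following notation.
$$
\begin{array}{c|c|c|c|c|c}
V&G&l&\Delta(x)&\beta&\nu\\ \hline
M(p,q;\R)&O(p)\times O(q)&p&\sum x_iE_{ii}&1&q-p\\
Skew(m,\R)&O(m)&\lfloor m/2\rfloor&\operatorname{diag}(x_1K,\ldots,x_lK)&2&2(m-2l)
\end{array}
$$
For odd $m$, a zero row and column are appended to $\Delta(x)$. The group $G$ acts isometrically on $V$, by $X\mapsto U_1XU_2^T$ or $X\mapsto UXU^T$. Every $X\in V$ is equivalent to exactly one $\Delta(x)$ with $x_1\geq\cdots\geq x_l\geq0$, and $|X|=|x|$. In both cases $\C=\{x_{r+1}=\cdots=x_l=0\}$, and the exponent in Theorem 1.4 is
\begin{equation}\label{exp}
a=1-\beta(l-r-1)-\tfrac{\nu}{2}\leq1.
\end{equation}

Define
$$\delta^2=x_{r+1}^2+\cdots+x_l^2,\qquad \tau(X)=x_r^2-\delta^2,\qquad W=\{\tau>0\}.$$
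Singular values are Lipschitz functions of $X$, so $\tau$ is locally Lipschitz and $W$ is open. Let $\Pi:W\to\C$ be the $G$-equivariant map given by
\begin{equation}\label{pi}
\Pi(\Delta(x))=\Delta(y),\qquad y_i=\sqrt{x_i^2-\delta^2}\quad(i\leq r),\qquad y_j=0\quad(j>r).
\end{equation}
This map is well defined and smooth. Indeed, $x_r>x_{r+1}$ on $W$, so the spectral projection $P$ of $XX^T$ for the eigenvalues $x_1^2,\ldots,x_r^2$ depends smoothly on $X$. With $X_0=PX$ we have $\delta^2=|X-X_0|^2$ and
$$\Pi(X)=\big(I-\delta^2(X_0X_0^T)^{+}\big)^{1/2}X_0.$$
Here the pseudo-inverse $(\cdot)^+$ is taken at constant rank, and the matrix under the root is positive definite. From \eqref{pi} we read off
\begin{equation}\label{easy}
\Pi={\rm id}\ \text{ on }\C\cap W,\qquad \tau\circ\Pi=\tau,\qquad 0<|\Pi(X)|\leq|X|.
\end{equation}

The next lemma is the usual restricted root decomposition. We verify it by hand.

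\head{Lemma 2.2.} \textit{The orthogonal complement of $\Delta(\R^l)$ in $V$ has an orthonormal basis with the following property. For each basis vector $v$ there are a linear form $\lambda$ and an element $\xi$ of the Lie algebra of $G$ such that}
$$\xi\cdot\Delta(x)=\lambda(x)v\qquad\textit{for all }x\in\R^l.$$
\textit{Each of the forms $x_i-x_j$ and $x_i+x_j$ $(i<j)$ occurs $\beta$ times, each $x_i$ occurs $\nu$ times, and there are no others.}

\head{Proof:} Write $\Delta=\Delta(x)$. On $M(p,q;\R)$ the Lie algebra acts by $X\mapsto AX+XB$ with $A,B$ skew. Let $L_{ij}=E_{ij}-E_{ji}$, a square matrix of the appropriate size. Then
$$\Delta L_{ij}\mp L_{ij}\Delta=(x_i\mp x_j)(E_{ij}\pm E_{ji})\quad(i<j\leq p),\qquad \Delta L_{ij}=x_iE_{ij}\quad(i\leq p<j).$$

On $Skew(m,\R)$ the action is $\Delta\mapsto\Delta\xi-\xi\Delta$, up to sign. Suppose that the only non-zero $2\times2$ blocks of $\xi$ are $B$ at $(i,j)$ and $-B^T$ at $(j,i)$, with $i<j$. The image has the same shape, with $(i,j)$ block
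$$x_iKB-x_jBK=(x_i\mp x_j)KB\qquad\text{if }BK=\pm KB.$$
The two conditions $BK=\pm KB$ split the $2\times2$ matrices into two orthogonal planes, and $B\mapsto KB$ is an isometry of each. For odd $m$, a vector $b\in\R^2$ in the $i$-th block of the last column is sent in the same way to $x_iKb$. $\Box$

\head{Proposition 2.3.} \textit{If $a\leq0$ or $r=1$, then for all $X\in W$,}
$$J_k\Pi(X)\leq\Big(\frac{|X|}{|\Pi(X)|}\Big)^{a}.$$

\head{Proof:} By continuity and equivariance we may take $X=\Delta(x)$ with $x_1>\cdots>x_l>0$. For $i\leq r$ put $s_i=\delta^2/x_i^2\in(0,1)$, so that $y_i^2=x_i^2(1-s_i)$. Set
$$P_\pm=\prod_{i\leq r}(1\pm s_i).$$

On the subspace $\Delta(\R^l)$, which $D\Pi$ preserves, we have
$$dy_i=\frac{x_i}{y_i}\big(dx_i-\sqrt{s_i}\,d\delta\big)\qquad(i\leq r).$$
The covectors $dx_1,\ldots,dx_r,d\delta$ are orthonormal. So this block has rank $r$, and its squared Jacobian is $P_-^{-1}\det(\delta_{ij}+\sqrt{s_is_j})=P_-^{-1}(1+\sum s_i)$, where $\delta_{ij}$ is the Kronecker symbol.

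On the complement, equivariance gives $D\Pi(\xi\cdot X)=\xi\cdot\Pi(X)$. Hence each vector $v$ of Lemma 2.2 is an eigenvector of $D\Pi$, with eigenvalue $\lambda(y)/\lambda(x)$. Forms involving only indices greater than $r$ give the eigenvalue $0$. The products of the other eigenvalues are as follows.
\begin{itemize}
\item The forms $x_i\pm x_j$ with $i<j\leq r$ contribute $\Big(\dfrac{y_i^2-y_j^2}{x_i^2-x_j^2}\Big)^{\beta}=1$.
\item The form $x_i$ with $i\leq r$ contributes $(y_i/x_i)^\nu=(1-s_i)^{\nu/2}$.
\item For fixed $i\leq r$, the forms $x_i\pm x_j$ with $j>r$ contribute
$$\prod_{j>r}\Big(\frac{1-s_i}{1-x_j^2/x_i^2}\Big)^{\beta}\leq(1-s_i)^{\beta(l-r-1)},$$
because $\prod_{j>r}(1-x_j^2/x_i^2)\geq1-\sum_{j>r}x_j^2/x_i^2=1-s_i$.
\end{itemize}
In total there are $r+\beta r(r-1)+\nu r+2\beta r(l-r)=k$ non-zero singular values. Multiplying them and using \eqref{exp}, we obtain
\begin{equation}\label{jac}
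(J_k\Pi)^2\leq P_-^{1-2a}\Big(1+\sum_{i\leq r}s_i\Big)\leq P_-^{1-2a}P_+ .
\end{equation}
Since $a\leq1$ and $P_+P_-\leq1$, the right side equals $(P_+P_-)^{1-a}(P_+/P_-)^a\leq(P_+/P_-)^a$.

Finally, let $N=x_1^2+\cdots+x_r^2$. Then
$$|X|^2=N+\delta^2\leq NP_+,\qquad|\Pi(X)|^2=\sum_{i\leq r}x_i^2(1-s_i)\geq NP_-,$$
with equality in both when $r=1$. Thus $(P_+/P_-)^a\leq(|X|/|\Pi(X)|)^{2a}$ if $a\leq0$ or $r=1$. $\Box$

\section{$f$-minimizing cones}
\subsection{Area-minimizing cones are $f$-minimizing}

\head{Proof of Theorem 1.3:} Let $S$ be a competitor. Polar coordinates give
\begin{equation}\label{polar}
\E_f(\C_1)=\M(\C_1)\cdot k\int_0^1g(t)t^{k-1}dt.
\end{equation}
Suppose first that $g$ is continuous and positive on $[0,\infty)$. Multiply it by a constant so that $k\int_0^1g(t)t^{k-1}dt=1$. The map $\Phi$ of Lemma 2.1 then fixes the unit sphere pointwise, so $\Phi_\#S$ is again a competitor by (F-1). By \eqref{polar}, area-minimization and (F-2),
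$$\E_f(\C_1)=\M(\C_1)\leq\M(\Phi_\#S)\leq\int_SJ_k\Phi\,d\Hk=\E_f(S).$$

For general $g$, set $g=0$ on $(-\infty,0]$ and $g_\varepsilon(t)=\varepsilon+\frac1\varepsilon\int_{t-\varepsilon}^tg$. This function is continuous, positive and non-decreasing. Also $g_\varepsilon\leq g+\varepsilon$, and $g_\varepsilon\to g$ outside a countable set. The first case gives $\E_{g_\varepsilon(|x|)}(\C_1)\leq\E_f(S)+\varepsilon\M(S)$, and we let $\varepsilon\to0$ using \eqref{polar}. $\Box$

\subsection{$f$-minimizing determinantal and Pfaffian varieties}

\head{Proof of Theorem 1.4:} Reduction mod 2 does not increase $\E_f(S)$ and leaves $\E_f(\C_1)$ unchanged. So we may work mod 2, whether or not $\C$ is orientable, and regard the competitor $S$ as a rectifiable set.

We first show that $\Pi(S\cap W)$ contains almost all of $\C_1$. Fix $\varepsilon>0$ and a Lipschitz function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,\varepsilon/2]$ and $1$ on $[\varepsilon,\infty)$. Put $F=\chi(\tau)\Pi$ on $W$ and $F=0$ elsewhere. Then $F:V\to\C$ is locally Lipschitz, and $F_\#S-F_\#\C_1$ is a $k$-cycle in $\C$. The cone over this cycle is a rectifiable $(k+1)$-current carried by the $k$-dimensional set $\C$, so it vanishes. By (F-3),
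$$F_\#S=F_\#\C_1.$$
Let $Y\in\C_1$ with $\tau(Y)>\varepsilon$. By \eqref{easy}, on $W$ we have $\tau\circ\Pi=\tau$ and $\tau\circ F=\chi(\tau)^2\tau\leq\tau$. Hence $F^{-1}(Y)=\Pi^{-1}(Y)$, and this set meets $\C_1$ only at $Y$. By (F-1), for almost every such $Y$ it also meets $S$ in an odd number of points. The claim follows as $\varepsilon\to0$, because $\C\setminus W$ consists of the matrices of lower rank and is $\Hk$-null.

Now $|\Pi(X)|\leq|X|$ and $t^{-a}g(t)$ is non-decreasing, so Proposition 2.3 gives
$$f(\Pi(X))\,J_k\Pi(X)\leq |X|^a\,\frac{g(|\Pi(X)|)}{|\Pi(X)|^{a}}\leq f(X)\qquad(X\in W).$$
Therefore, by (F-2),
$$\E_f(\C_1)\leq\int_{\Pi(S\cap W)}f\,d\Hk\leq\int_{S\cap W}(f\circ\Pi)\,J_k\Pi\,d\Hk\leq\E_f(S).\qquad\Box$$

\subsection{Proofs of Theorem 1.2 and Corollary 1.5}

\head{Proof of Theorem 1.2:} (1) Planes are area-minimizing, by orthogonal projection. Lawlor's theorem \cite[Theorem 1.2.1]{La91} states that a regular minimal cone satisfying the curvature criterion (the vanishing angles exist and the corresponding normal wedges are disjoint) is area-minimizing, mod 2 if it is unorientable. Apply Theorem 1.3.

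(2) The hypotheses on $p,q,m,r$ say exactly that $a\leq0$. Then $t^{-a}g(t)$ is non-decreasing, and Theorem 1.4 applies.

(3) The three cones have $r=1$ and $a=1,\frac12,1$, respectively. Thus $t^{-a}g(t)=t^{1-a}\cdot g(t)/t$ is non-decreasing, and Theorem 1.4 applies again. $\Box$

\head{Proof of Corollary 1.5:} The cones over products of spheres in (1) are area-minimizing by \cite[Theorem 5.1.1]{La91}. The cones $C(r+1,r+2,r)$ are area-minimizing mod 2 by \cite{CJZ26}. The cones $C(S^p\times S^p)$ with $p\geq3$ are area-minimizing by \cite{BDGG69}. Theorem 1.3 applies to all of these. The cases $p=1,2$ of (2) are in Theorem 1.2 (3). $\Box$

\section{$f$-stable cones}

Let $\C$ be a $k$-dimensional minimal cone of any codimension, and let $f=e^{h(t)}$, where $t=|x|$ and $h\in C^2(0,\infty)$. For a normal field $X$ compactly supported in the regular part of $\C\setminus\{0\}$, the second variation of $\E_f$ is (cf. \cite[Appendix]{CMZ15})
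$$Q_h(X)=\int_\C e^h\Big(|\nabla^\perp X|^2-|A^X|^2+\frac{h'}{t}|X|^2\Big)d\Hk,$$
where $A^X$ is the shape operator in the direction $X$. The cone is \emph{$f$-stable} if $Q_h\geq0$, and \emph{stable} if $Q_0\geq0$. The next statement contains \cite[Theorems 1.6 and 1.8]{CX24}, without their assumptions of a flat normal bundle and of codimension one. Its proof is the usual completion of a square behind Hardy's inequality; the substitution $e^{h/2}X$ is the one used in \cite{D20} and \cite{CX24}.

\head{Proposition 4.1.} \textit{The cone $\C$ is $f$-stable in each of the following cases:}

\textit{\emph{(1)} $th'\geq b>2-k$, and the second fundamental form of the link satisfies $|A_\Sigma|^2\leq\frac14(k-2+b)^2+b$;}

\textit{\emph{(2)} $\C$ is stable and $t(h')^2+2th''+2(k+1)h'\geq0$.}

\head{Proof:} For a $C^1$ function $w(t)$, expand the square below and integrate the term $w\,\partial_t|X|^2$ by parts along the rays, with respect to $e^ht^{k-1}dt$. This gives
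$$Q_h(X)=\int_\C e^h\Big(|\nabla^\perp X+w\,dt\otimes X|^2-|A^X|^2+U|X|^2\Big)d\Hk,$$
where $U=w'+\big(\frac{k-1}{t}+h'\big)w-w^2+\frac{h'}{t}$.

(1) Take $w=c/t$ with $c=\frac12(k-2+b)>0$. Then $t^2U=c(k-2+th')-c^2+th'\geq c^2+b$, while $t^2|A^X|^2\leq|A_\Sigma|^2|X|^2$.

(2) Take $w=h'/2$. The first two terms integrate to $Q_0(e^{h/2}X)\geq0$, and $4tU=t(h')^2+2th''+2(k+1)h'\geq0$. $\Box$

\end{document}
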